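\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lH}{\overleftarrow{H}}
\newcommand{\rH}{\overrightarrow{H}}
\newcommand{\oX}{\overline{X}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\begin{document}

\title{Local convergence of subcritical random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.~He proved that critical Galton-Watson trees and L\'evy trees, conditioned on a large value of a monotone functional, converge locally to immortal trees. We remove the assumption of criticality. A conditioned subcritical tree is close in total variation to a finite spine carrying an independent top, and for Galton-Watson trees we determine all the limits that can occur. Next we find the local limit of a L\'evy tree with large total mass, for every critical or subcritical branching mechanism satisfying Grey's condition. This proves He's condensation conjecture for the total mass. Finally we answer his question on subcritical trees with large width, under standard tail assumptions. In particular, a subcritical Galton-Watson tree with bounded, Poisson or geometric offspring has no local limit under this conditioning.
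\end{abstract}

\maketitle

\section{Introduction}

Since the work of Kesten \cite{K86}, local limits of Galton-Watson trees (GW trees) have been found under many conditionings, see \cite{J12,AD14a,AD14b,H17}. For critical trees, He \cite{H15} explained why the answer is so often the same. Call a functional $A$ \emph{monotone} if its value on a tree is at least its value on each subtree above a node. Then a critical GW tree or L\'evy tree conditioned on $\{A>r\}$ converges locally to the immortal tree \cite[Theorems 2.1 and 4.1]{H15}. What is left of this theorem for subcritical trees? The paper \cite{H15} ends with three cases of this question: a conjecture on the maximal degree, a conjecture on the total mass, and an open problem on the width.

The maximal degree was settled by Abraham, Delmas and Nassif \cite{ADN22}. For the total mass, He and Li \cite{HL14} have partial results on continuous-state branching processes. Recently Abraham and Delmas \cite{AD26} treated L\'evy trees conditioned on $\{\sigma=r\}$, where $\sigma$ is the total mass, for mechanisms which are critical or can be tilted to critical ones. They assume that $\sigma$ has a continuous density $f_\sigma$ with $rf_\sigma(r)$ non-increasing, and they record condensation in the remaining case as open. We know of no earlier work on local limits of subcritical trees with large width.

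We first describe our results on GW trees. Theorem \ref{GW} treats every monotone functional and every offspring mean $\mu\le1$. The conditioned tree is asymptotically an immortal tree whose spine is cut at an independent geometric height, where an independent tree, the \emph{top}, is attached. The functional acts only through the top, and every law on infinite trees compatible with the offspring distribution occurs as a limiting top. When $\mu=1$ the cut is at infinity, which is He's theorem.

Then we consider the width. If the generating function has a fixed point $q>1$ with finite second derivative, there is no local limit, and the limit points are parametrized by a circle (Theorem \ref{GWcramer}). If there is no such fixed point and the tail is regular, the limit exists and has one infinite node (Theorem \ref{GWheavy}).

For L\'evy trees, Theorem \ref{L} gives the decomposition into a spine and a top. It also gives a criterion for convergence to the continuum condensation tree, which holds automatically in the critical case. Theorem \ref{mass} finds the local limit under $\{\sigma>r\}$ and under $\{r<\sigma\le r+\delta\}$, with no assumption besides Grey's condition. It is a continuum version of Janson's theorem on the total progeny \cite{J12}, and it contains Conjecture 5.2 of \cite{H15}. Theorem \ref{width} finds the local limit under large width in three regimes. Here a limit does exist in the light-tailed case, unlike for GW trees. Section \ref{s:open} lists the cases that we leave open.

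Several ideas are borrowed. As in \cite{H15}, we usually prove only a lower bound and then observe that it has total mass one. Monotone events are closely related to the hereditary properties of Duquesne and Winkel \cite{DW12}. Decompositions of L\'evy trees at large nodes are central in \cite{ADN22}. Lemma \ref{ratio} is a continuous-time form of Stone's ratio limit theorem \cite{S67}, and we prove it by Csisz\'ar's entropy argument \cite{C84}. The tail of the width of non-critical GW trees was studied by Nerman \cite{N77}. The periodicity in Lemma \ref{green} belongs to the classical theory of supercritical processes \cite{AN72,DS76,D78}, and related limit trees appear in \cite{AD19}.

GW trees occupy Section \ref{s:GW}. Section \ref{s:prelim} collects the facts on L\'evy trees that are needed for the results of Section \ref{s:L}.

\section{Local convergence of subcritical GW trees}\label{s:GW}

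After fixing the notation, we classify the local limits under monotone conditionings. The last two subsections deal with the width.

\subsection{Preliminaries on GW trees}

We use rooted ordered trees, labelled by finite words $u$ of positive integers, and we allow infinite out-degrees. Let $k_u(\bt)$ be the out-degree of $u$, with $k_u(\bt)=-1$ if $u\notin\bt$. Local convergence means convergence of each $k_u$ in $\{-1,0,1,\dots,\infty\}$. This makes the space of trees compact and metrizable, and finite trees are isolated points, see \cite{J12,AD14b}. We write $\bt_u$ for the subtree above $u$, $r_b(\bt)$ for the restriction to heights at most $b$, $Y_b(\bt)$ for the size of generation $b$, $H(\bt)$ for the height, and $W(\bt)=\sup_bY_b(\bt)$ for the width.

Let $\tau$ be a GW tree with offspring distribution $p$, generating function $f$ and mean $\mu\le1$. We assume $p_0+p_1<1$. Under $\bP_k$ we start with $k$ independent trees, and $\bP=\bP_1$. The \emph{immortal tree} $\tau^*$ has an infinite spine. A spine node has $k$ children with probability $kp_k/\mu$, a uniformly chosen child continues the spine, and the others start independent copies of $\tau$.

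Let $\nu$ be a law on trees, and let $J$ be independent of $\tau^*$ with $\bP[J=j]=(1-\mu)\mu^j$ for $j\ge0$. In $\tau^*$, replace the subtree above the spine node of height $J$ by an independent tree with law $\nu$, the \emph{top}. Denote by $\Gamma(\nu)$ the law of the result. If $\mu=1$ we take $J=\infty$, so that $\Gamma(\nu)=\dist(\tau^*)$. The \emph{condensation tree} of \cite{J12} is the case where the top is a root carrying infinitely many independent copies of $\tau$.

Each step of the spine contributes a factor $1/\mu$ relative to the law of $\tau$. So if $\mu<1$ and $B$ is a set of finite trees with $\bP[B]>0$, then
\begin{equation}\label{manytoone}
\Gamma(\bP[\cdot|B])(\bt)=\frac{1-\mu}{\bP[B]}\,\#\{u\in\bt:\bt_u\in B\}\,\bP[\tau=\bt].
\end{equation}

\subsection{Monotone functionals}

A $\mZ_+$-valued function $A$ on finite trees is \emph{monotone} if $A(\bt_u)\le A(\bt)$ for all $u\in\bt$. We always assume that $v_n=\bP[A>n]$ is positive for all $n$. Let $\nu_n$ be the law of $\tau$ conditioned on $A(\tau)>n$ and $A(\tau_u)\le n$ for all $u\ne\emptyset$. Let $\mathbb S$ be the set of infinite trees whose out-degrees lie in the closure of the support of $p$ in $\mZ_+\cup\{\infty\}$.

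\begin{theo}\label{GW}
{\rm(i)} If $\mu<1$ and $A$ is monotone, then
$$
\dtv\big(\dist(\tau|A>n),\Gamma(\nu_n)\big)\le1-\frac{(1-\mu)v_n}{f(1-v_n)-1+v_n}\longrightarrow0 .
$$
Moreover $\dist(\tau|A>n)$ converges locally if and only if $\nu_n$ converges locally to some $\nu$, and the limit is then $\Gamma(\nu)$.

{\rm(ii)} Let $\mu\le1$. For monotone $A$, every limit point of $\dist(\tau|A>n)$ equals $\Gamma(\nu)$ for some law $\nu$ on $\mathbb S$. Conversely, for every law $\nu$ on $\mathbb S$ there is a monotone $A$ such that $\dist(\tau|A>n)\to\Gamma(\nu)$.
\end{theo}

\begin{proof}
The case $\mu=1$ is \cite[Theorem 2.1]{H15}, so let $\mu<1$. Call a set $E$ of finite trees hereditary if $\bt_u\in E$ implies $\bt\in E$. Let $v=\bP[E]>0$, and let $B$ be the set of trees of $E$ with no proper subtree $\bt_u$ in $E$. With probability $1-f(1-v)$ some child of the root carries a tree of $E$, and this event is $E\setminus B$. Hence $\bP[B]=f(1-v)-1+v$. Every tree of $E$ has a subtree in $B$, so (\ref{manytoone}) gives
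\begin{equation}\label{dominate}
\Gamma(\bP[\cdot|B])\ge\frac{(1-\mu)v}{f(1-v)-1+v}\,\bP[\cdot|E].
\end{equation}
The factor tends to $1$ as $v\to0$. Taking $E=\{A>n\}$ proves the bound in (i).

The map $\Gamma$ is continuous. It is also injective, because $\Gamma(\nu)=(1-\mu)\nu+\mu\nu'$, where $\nu'$ is the law of $\tau^*$ with the subtree above the spine node of height one replaced by a tree of law $\Gamma(\nu)$. By compactness, the rest of (i) follows. A given finite tree has $\nu_n$-measure zero for large $n$, so the limit points of $\nu_n$ are carried by $\mathbb S$. This is the first half of (ii).

For the converse, we claim that there are sets $B_L$ of trees of height exactly $L$ such that $\bP[\cdot|B_L]\to\nu$ as $L\to\infty$. By approximation, it suffices to consider $\nu=\sum_ia_i\delta_{\bs_i}$, a finite sum with $\bs_i\in\mathbb S$, and disjoint neighbourhoods $O_i$ of the $\bs_i$, and to find $B_L$ with $\bP[O_i|B_L]\to a_i$.

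Fix a large $K$. Keep the out-degrees of $\bs_i$ at the words of length at most $K$ with letters at most $K$, replacing $\infty$ by a large element of the support of $p$. Make all other nodes leaves. We obtain a finite tree of positive probability. Since $\bs_i$ is infinite, this tree has a leaf outside the chosen set of words, and grafting any tree on that leaf gives an element of $O_i$. Now $\bP[H>L]/\bP[H\ge L]\to\mu$, so
$$
\bP[O_i,\,H=L]\ge\mu^{L+o(L)} .
$$
On the other hand, a single tree of height $L$ has probability at most $\rho^L$, where $\rho=\max_{k\ge1}p_k<\mu$. Fix $\rho_1\in(\rho,\mu)$. Adding trees one at a time, we find a subset of $O_i\cap\{H=L\}$ with probability $a_i\rho_1^L+O(\rho^L)$. The union of these subsets proves the claim.

Let $E_m$ be the set of finite trees with a subtree in $B_{L_m}$. Since $0<\bP[E_m]\le\bP[B_{L_m}]/(1-\mu)$, we can choose $L_m\uparrow\infty$ so fast that $\sum_{m>n}\bP[E_m]=o(\bP[E_n])$. Put $A(\bt)=\max\{m+1:\bt\in E_m\}$, with $\max\emptyset=0$. Then $A$ is monotone and $\{A>n\}=\bigcup_{m\ge n}E_m$. So $\bP[\cdot|A>n]$ and $\bP[\cdot|E_n]$ are asymptotically equal in total variation. The minimal trees of $E_n$ are exactly those of $B_{L_n}$, and (\ref{dominate}) finishes the proof.
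\end{proof}

\subsection{Large width with a second fixed point}

Assume that $\mu<1$, and that $f(q)=q$ and $f''(q)<\infty$ for some $q>1$. This holds for bounded, Poisson and geometric offspring. The distribution $\hat p_k=p_kq^{k-1}$ has mean $m=f'(q)>1$, finite variance, and extinction probability $1/q$. We mark the corresponding objects with a hat. Under $\hat\bP_k$, the limit $Z=\lim Y_t/m^t$ has mean $k$, and it has a continuous strictly positive density $w_k$ on $(0,\infty)$ \cite[Chapters I and II]{AN72}. For $x>0$ define
$$
F_k(x)=\sum_{j\in\mZ}xm^jw_k(xm^j),\qquad h_x(k)=q^{k-1}\frac{F_k(x)}{F_1(x)},
$$
with $F_0=0$. Note that $F_k(mx)=F_k(x)$. Let $d$ be the greatest common divisor of the support of $p$.

\begin{theo}\label{GWcramer}
For every $x>0$ there is a random locally finite tree $\tau^x$ such that
$$
\bP[r_b(\tau^x)=\bt]=h_x(Y_b(\bt))\,\bP[r_b(\tau)=\bt]\quad\text{for all }b\text{ and }\bt.
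$$
If $n\to\infty$ in $d\mN$ and $\log_mn\to\log_mx$ in $\mR/\mZ$, then both $\dist(\tau|W>n)$ and $\dist(\tau|W=n)$ converge to $\dist(\tau^x)$. The map $x\mapsto\dist(\tau^x)$ is continuous and not constant. In particular $\dist(\tau|W>n)$ has no local limit.
\end{theo}

The proof rests on an estimate of the Green function $\hat G(k,l)=\sum_{t\ge0}\hat\bP_k[Y_t=l]$.

\begin{lem}\label{green}
The function $F_k$ is continuous, $F_k\le Ck^2$, and $l\hat G(k,l)-dF_k(l)\to0$ as $l\to\infty$ in $d\mN$.
\end{lem}

\begin{proof}
Let $\hat f_t$ be the iterates of the generating function of $\hat p$, and let $\chi_t(\theta)=\hat f_t(e^{i\theta})^k-q^{-k}$. Choose $\eta\in(0,1)$ with $m^{-\eta}>\mu$. We first show that
\begin{equation}\label{fourier}
|\chi_t^{(j)}(\theta)|\le Ck^2m^{jt}\min\big(1,(m^t|\theta|)^{-j-\eta}\big),\qquad j=0,1,2,\quad|\theta|\le\pi/d .
\end{equation}
Let $s\ge1$ satisfy $m^{-s}<d|\theta|/\pi\le m^{1-s}$. For $t<s$ the bound follows from the first two moments of $Y_t$.

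Let $t\ge s$. We have $|\hat f_s(e^{i\theta})|\le\rho_0$ for a constant $\rho_0<1$. For each fixed $s$ this follows from the definition of $d$. For large $s$ it holds because $\hat f_s(e^{iu/m^s})\to\hat\bE_1[e^{iuZ}]$ locally uniformly, and the limit has modulus less than one for $u\ne0$. Fix $\rho_1\in(\max(\rho_0,1/q),1)$. Since $\hat f'(1/q)=\mu$, we have $|\hat f_n(z)-1/q|\le2\hat f_n'(\rho_1)\le Cm^{-\eta n}$ for $|z|\le\rho_1$. By Cauchy's estimates, $\hat f_n^{\,k}-q^{-k}$ and its first two derivatives are $O(km^{-\eta n})$ on $|z|\le\rho_0$. The chain rule for $\hat f_{t-s}\circ\hat f_s$ now bounds $|\chi_t^{(j)}(\theta)|$ by $Ckm^{js}m^{-\eta(t-s)}$, which gives (\ref{fourier}).

For $t\ge1$ and $l\in d\mN$, put $z=l/m^t$ and
$$
a_t(l)=l\,\hat\bP_k[Y_t=l]=\frac d{2\pi i}\int_{-\pi/d}^{\pi/d}\chi_t'(\theta)e^{-il\theta}d\theta .
$$
One more integration by parts gives $a_t(l)\le Ck^2/z$. If instead we integrate by parts in the opposite direction on $|\theta|\le1/l$, and use (\ref{fourier}) with $j=1$ elsewhere, we get $a_t(l)\le Ck^2z^\eta$.

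Next substitute $\theta=u/m^t$. We have $m^{-t}\chi_t'(u/m^t)\to\hat\bE_k[iZe^{iuZ}]$, and (\ref{fourier}) provides domination. By Fourier inversion, $\sup_l|a_t(l)-d\,zw_k(z)|\to0$ as $t\to\infty$. Therefore $a_t(l)$ and $zw_k(z)$ are both at most $Ck^2\min(z^\eta,1/z)$. This gives the first two assertions. It also shows that the terms with $z\notin[1/K,K]$ contribute little to $l\hat G(k,l)$ and to $F_k(l)$ when $K$ is large. The number of other terms is bounded, and in them $t\to\infty$ with $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GWcramer}]
The Green function of $p$ is $G(k,l)=q^{k-l}\hat G(k,l)$. Decomposing at the last generation larger than $n$, we get
$$
\bP_k[W>n]=\sum_{l>n}q^{k-l}\hat G(k,l)\,\bP_l[Y_t\le n\text{ for all }t\ge1].
$$
Since $q^{Y_t}$ is a martingale, the last factor is at least $1-\bE_l[1\wedge q^{Y_1-n}]$. When $l-n$ is fixed, this tends to $1$ by the law of large numbers. So Lemma \ref{green} and dominated convergence give, for $n\in d\mN$,
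$$
\bP_k[W>n]\sim\frac{d\,q^{k-n}F_k(n)}{(q^d-1)\,n},\qquad
\bP_k[W=n]\sim\frac{d\,q^{k-n}F_k(n)}{n},
$$
where the second relation follows from the first by taking a difference. By the branching property, under either conditioning the probability of $\{r_b(\tau)=\bt\}$ tends to $h_x(Y_b(\bt))\bP[r_b(\tau)=\bt]$.

We check that no mass is lost. The measure $F_k(x)dx/x$ is the image of $w_k(z)dz$ on the circle $(0,\infty)/m^{\mZ}$. Given $Y_b=k$, the variable $m^bZ$ has the law of $Z$ under $\hat\bP_k$. Hence $\hat\bE_1[F_{Y_b}(x)]=F_1(x)$ for almost every $x$. Both sides are continuous, since $F_k\le Ck^2$, so the identity holds for all $x$. It says that $\bE[h_x(Y_b)]=1$. This proves the existence of $\tau^x$, the convergence, and the continuity in $x$.

Suppose that $\dist(\tau^x)$ were constant. Then $F_k$ would be proportional to $F_1$ for every $k\ge1$ that $Y$ can reach, and such $k$ are unbounded. Given $Z>0$, the variable $\log_mZ$ modulo one would have the same absolutely continuous law under all these $\hat\bP_k$. This is impossible, because $Z/k\to1$ in $\hat\bP_k$-probability. Finally, every point of $\mR/\mZ$ is a limit point of $\log_mn$ for $n\in d\mN$.
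\end{proof}

\subsection{Large width without a second fixed point}

Let $\mu<1$, let $R$ be the radius of convergence of $f$, and put $\bar p(x)=\sum_{k>x}p_k$. If $f$ has no fixed point in $(1,\infty)$, then either $R=1$, or $1<R<\infty$ and $f(R)<R$. We impose the usual regularity condition in each case:
\begin{itemize}
\item[I.] $R=1$, and $\int_0^x\bar p(y)\bar p(x-y)dy\sim2\mu\bar p(x)$. This is the class $\mathcal S^*$, which contains the regularly varying tails.
\item[II.] $R>1$, $f(R)<R$, $p_{n-1}/p_n\to R$, and $p^{*2}_n/p_n\to2f(R)$.
\end{itemize}
In both cases $\bar p(n-1)/\bar p(n)\to R$.

A \emph{stem} $\bs$ consists of a height $j\ge0$, a tree up to generation $j$, a marked node $u$ of generation $j$, and the out-degrees of the other nodes of generation $j$. Let $D(\bs)$ be the sum of these out-degrees, and let $P(\bs)$ be the probability that $\tau$ agrees with $\bs$. Put
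$$
c=\sum_\bs P(\bs)R^{D(\bs)}=\sum_{l\ge1}G(1,l)\,l\,f(R)^{l-1},
$$
where $G$ is the Green function of $Y$. In Case I, $c=1/(1-\mu)$. In Case II, convexity shows that the iterates of $f$ converge geometrically to $1$ on $[0,R)$. So $\sum_{l\ge1}G(1,l)s^l<\infty$ for $s<R$, and $c<\infty$.

To build a tree $\tau_R$, choose a stem with probability $P(\bs)R^{D(\bs)}/c$, give $u$ infinitely many children, and let all nodes of generation $j+1$ start independent copies of $\tau$. The tree $\tau_1$ is the condensation tree.

\begin{theo}\label{GWheavy}
In Cases {\rm I} and {\rm II}, $\dist(\tau|W>n)\to\dist(\tau_R)$.
\end{theo}

\begin{proof}
We first show that $\limsup\bP[W>n]/\bar p(n)\le c$. In Case I, consider the breadth-first walk of $\tau$. Its steps are the out-degrees minus one, and it is stopped at time $\#\tau$, which has mean $c$. The width is at most one plus the maximum of this walk. For steps in $\mathcal S^*$ with negative mean, the tail of the maximum up to an integrable stopping time is asymptotic to the mean of that time multiplied by the tail of one step \cite{A98,FZ03}. This gives the bound.

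In Case II, we use $\bP[W>n]\le\sum_lG(1,l)\sum_{i>n}p_i^{*l}$. It is known that $p_i^{*l}/p_i\to lf(R)^{l-1}$, and that for each $\eps>0$ we have $p_i^{*l}\le C(f(R)+\eps)^lp_i$ for all $l$ and all $i\ge i_0$. See \cite{CNW73}, or apply \cite[Chapter 4]{FKZ} to $p_iR^i/f(R)$. Dominated convergence gives the bound.

Now consider the event that $\tau$ agrees with $\bs$ and $k_u(\tau)>n-D(\bs)$. It is contained in $\{W>n\}$, and its probability is asymptotic to $P(\bs)R^{D(\bs)}\bar p(n)$. Given this event, $k_u\to\infty$ and the subtrees above generation $j+1$ are independent copies of $\tau$. For finitely many stems these events are disjoint once $n$ is large. By the upper bound, they exhaust $\{W>n\}$ up to an arbitrarily small proportion.
\end{proof}

\section{Preliminaries on L\'evy trees}\label{s:prelim}

The facts recalled here can be found in \cite{DL02,DL05,D09}.

\subsection{Trees and forests}

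Let
$$
\Phi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}(e^{-\lambda\theta}-1+\lambda\theta)\pi(d\theta),
$$
where $\alpha,\beta\ge0$ and $\int(\theta\wedge\theta^2)\pi(d\theta)<\infty$. We write $\bar\pi(u)=\pi(u,\infty)$, and $\int_K^\infty$ for integrals over $(K,\infty)$. As in \cite{H15} we assume Grey's condition $\int^\infty d\lambda/\Phi(\lambda)<\infty$ throughout.

Let $X$ be the L\'evy process with $\bE[e^{-\lambda X_t}]=e^{t\Phi(\lambda)}$. It has unbounded variation, so $X_t$ has support $\mR$ for $t>0$ \cite[Theorem 24.10]{Sato}. Let $I$ be its infimum process, $H$ its continuous height process, and $\bN$ the excursion measure of $X-I$, with local time $-I$.

A \emph{forest} is a continuous path $\omega:[0,\sigma]\to\mR_+$ vanishing at both ends. Its duration $\sigma$ is the total mass, and $L^b$ denotes its total local time at level $b$, which is right-continuous in $b$. The L\'evy tree is $H$ under $\bN$. Let $\bP_x$ be the law of $H$ stopped when $X$ hits $-x$. The excursions of this forest form a Poisson measure with intensity $x\bN$. The law $\bP_x$ is invariant under time reversal, and concatenating independent forests with laws $\bP_x$ and $\bP_y$ gives $\bP_{x+y}$. Under $\bP_x$, the process $(L^b)$ is the continuous-state branching process started from $x$, and $\bE_x[e^{-c\sigma}]=e^{-x\Phi^{-1}(c)}$.

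The function $V_b(\lambda)=\bN[1-e^{-\lambda L^b}]$ satisfies
\begin{equation}\label{ode}
\partial_bV_b(\lambda)=-\Phi(V_b(\lambda)),\qquad V_0(\lambda)=\lambda .
\end{equation}
If $\Phi$ is finite and negative on $(-\gamma,0)$, then (\ref{ode}) extends to $\lambda>-\gamma$ by analytic continuation.

Let $r_b(H)$ be the tree below level $b$. The \emph{branching property} says that, given $r_b(H)$, the excursions above $b$ form a Poisson measure with intensity $dL^b_t\otimes\bN$, where $dL^b_t$ is the local time measure at level $b$.

\subsection{Immortal trees and condensation trees}

Let $(U,U')$ be the bivariate subordinator with Laplace exponent $(\Phi(\lambda)-\Phi(\lambda'))/(\lambda-\lambda')-\alpha$, and let $\xi$ be exponential with parameter $\alpha$, so that $\xi=\infty$ if $\alpha=0$. These are taken independent of each other and of $X$. Put
$$
\lH_t=H_t+U^{-1}_{-I_t},\qquad \lH'_t=H_t+\big(U^{-1}_{-I_t}\wedge\xi\big).
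$$
Define $\rH$ and $\rH'$ in the same way, with the same $\xi$, from $U'$ and an independent copy of $X$. The pair $(\lH,\rH)$ is the \emph{continuum immortal tree} of \cite{D09}, and $(\lH',\rH')$ is the \emph{continuum condensation tree} of \cite{H15}. They coincide if $\alpha=0$.

Let $\lH^b$ and $\rH^b$ be the paths $\lH$ and $\rH$ stopped at their last visits to $b$. If $\alpha>0$, the strong Markov property shows that $\lH'$ consists of $\lH^\xi$ followed by $\xi$ plus an independent copy of $H$. The same holds on the right. For a forest $\omega$, let $J_b\omega$ be the path which follows $\lH^b$, then $b+\omega$, then $\rH^b$ backwards. This is the immortal tree cut at height $b$, with top $\omega$.

We say that laws $\bN_r$ \emph{converge locally} to a pair of processes if, for every $T$, the law of $(H_{t\wedge\sigma},H_{(\sigma-t)_+})_{t\le T}$ under $\bN_r$ converges in total variation to that of the pair on $[0,T]$. This implies the weak convergence used in \cite{H15}.

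\subsection{Spinal decompositions}

Cut $H$ at time $t$, and read the second piece backwards from $\sigma$. By \cite[Lemma 3.2]{D09}, the image of $\bN(dH)dL^b_t$ under this operation is $e^{-\alpha b}$ times the law of $(\lH^b,\rH^b)$. In particular $\bN[L^b]=e^{-\alpha b}$. With the branching property and the Mecke formula for Poisson measures, this gives
\begin{equation}\label{level}
\bN\big[G(H)\,\#\{\text{excursions above $b$ in }B\}\big]=e^{-\alpha b}\int_B\bN(d\omega)\bE[G(J_b\omega)].
\end{equation}

Let $\alpha>0$. Integrating over $b$, we see that $\bM=\alpha\bN(dX)\one\{0<t<\sigma\}dt$ is a probability measure, under which the two pieces have the law of $(\lH^\xi,\rH^\xi)$, with $\xi=H_t$. We realize the condensation tree on an extension of this space, and we put $\ell=L^{\xi}$. Thus $\ell$ is the size of the population at the height of the condensation node, without the contribution of that node, and
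\begin{equation}\label{ell}
\bM[g(\ell)]=\alpha\int_0^\infty\bN[L^bg(L^b)]\,db .
\end{equation}

A jump of $X$ of size $\theta$ at time $t$ inserts a forest with law $\bP_\theta$ at height $H_t$, after which the exploration resumes as before. Let $\Omega_K$ be the event that $X$ has no jump larger than $K$ before the marked time $t$. The compensation formula, applied to the first jump larger than $K$, gives
\begin{equation}\label{node}
\bN[G(H);\sup\Delta X>K]=\frac1\alpha\bM\Big[\one_{\Omega_K}\int_K^\infty\pi(d\theta)\int\bP_\theta(d\omega)G(J_\xi\omega)\Big].
\end{equation}

\section{Local convergence of subcritical L\'evy trees}\label{s:L}

We begin with monotone functionals in general, and then turn to the total mass and the width.

\subsection{Monotone functionals}

The next lemma reduces local convergence to lower bounds. Let $G_r\ge0$ be functions on forests and $D_r>0$ be constants with
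\begin{equation}\label{upper}
\limsup_{r\to\infty}\bN[G_r]/D_r\le1 .
\end{equation}
Put $\bN_r=G_r\bN/\bN[G_r]$. When $\alpha>0$ and $y>0$, extend $\bM$ by two independent forests $\omega^-$ and $\omega^+$ with law $\bP_y$. Writing $\omega^-\omega\,\omega^+$ for concatenation, define the random variable
$$
\Lambda_{r,y}=\frac1{\alpha D_r}\int_{2y}^\infty\pi(d\theta)\int\bP_{\theta-2y}(d\omega)\,G_r\big(J_\xi(\omega^-\omega\,\omega^+)\big).
$$

\begin{lem}\label{fatou}
{\rm(a)} Let $h\ge0$ satisfy $h(0)=0$ and $\bN[h(L^b)]=1$. Suppose that
$$
\liminf_{r\to\infty}\bN[G_r\,|\,r_b(H)]/D_r\ge h(L^b)\quad\text{a.e. on }\{L^b>0\}.
$$
Then the law of $r_b(H)$ under $\bN_r$ converges in total variation to its law under $h(L^b)\bN$. If $\alpha=0$ and the assumption holds for all $b$ with $h(x)=x$, then $\bN_r$ converges locally to the immortal tree.

{\rm(b)} Let $\alpha>0$, and let $\Lambda\ge0$ be a function of $\ell$ with $\bM[\Lambda]=1$. Suppose that $\liminf_r\Lambda_{r,y}\ge\Lambda$ a.s.\ for every $y>0$. Then $\bN_r$ converges locally to $(\lH',\rH')$ under $\Lambda\bM$.

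In both cases $\bN[G_r]\sim D_r$.
\end{lem}

\begin{proof}
In (a), the convergence of $r_b(H)$ and the relation $\bN[G_r]\sim D_r$ follow from (\ref{upper}) by Scheff\'e's argument. The path $H$ and its reversal, stopped when they first hit $b$, are functions of $r_b(H)$. If $\alpha=0$, then under $L^b\bN$ they have the law of $\lH$ and $\rH$ stopped in the same way, by \cite[Lemma 3.2]{D09}. These hitting times tend to infinity with $b$, which gives the local convergence.

For (b), let $F$ be a $[0,1]$-valued function of a pair of paths restricted to $[0,T]$. Use (\ref{node}) with $K=2y$, and split the inserted forest into independent parts with laws $\bP_y$, $\bP_{\theta-2y}$ and $\bP_y$. We may assume that $\omega^-$ and the reversal of $\omega^+$ are the initial parts of the copies of $H$ which complete $\lH'$ and $\rH'$. Let
$$
\Omega=\Omega_{2y}\cap\{\sigma(\omega^-)>T,\ \sigma(\omega^+)>T\}.
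$$
On $\Omega$, the value of $F$ on $J_\xi(\omega^-\omega\,\omega^+)$ and its reversal is $F(\lH',\rH')$, whatever $\omega$ is. Hence
\begin{align*}
\bN[G_rF]/D_r&\ge\bM[\Lambda_{r,y}F(\lH',\rH');\Omega]\\
&\ge\bM[\Lambda F(\lH',\rH')]-\bM[\Lambda;\Omega^c]-\bM[(\Lambda-\Lambda_{r,y})_+].
\end{align*}
The last term tends to zero as $r\to\infty$, and the one before tends to zero as $y\to\infty$. Neither depends on $F$. Taking $F=1$ and using (\ref{upper}), we get $\bN[G_r]\sim D_r$. Applying the inequality to $F$ and to $1-F$, we get convergence in total variation.
\end{proof}

A measurable $[0,\infty]$-valued function $A$ on forests is \emph{monotone} if
$$
A\big((\omega_{s+u}-\omega_s)_{0\le u\le t-s}\big)\le A(\omega)\quad\text{whenever}\quad\omega_s=\omega_t=\min_{[s,t]}\omega .
$$
A functional of single trees which is monotone in the sense of \cite{H15} becomes monotone in this sense when we take its supremum over the trees of a forest. We assume that $v_r=\bN[A>r]$ lies in $(0,\infty)$ for large $r$ and tends to zero. Monotonicity gives
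\begin{equation}\label{poisson}
\bP_x[A>r]\ge1-e^{-xv_r}.
\end{equation}
For $\eps>0$, let $B_{r,\eps}$ be the set of trees with $A>r$ such that no excursion above level $\eps$ has $A>r$.

\begin{theo}\label{L}
Let $A$ be monotone.

{\rm(i)} Let $\alpha>0$ and $\eps>0$. Put $\xi_\eps=\eps\lfloor\xi/\eps\rfloor$, and let $\omega$ be an independent tree with law $\bN[\cdot|B_{r,\eps}]$. Then
$$
\dtv\big(\bN[H\in\cdot\,|A>r],\dist(J_{\xi_\eps}\omega)\big)\le1-\frac{\alpha v_r}{\Phi(v_r)} ,
$$
and the right side tends to zero as $r\to\infty$.

{\rm(ii)} Let $\alpha\ge0$, and assume that for every $y>0$,
\begin{equation}\label{criterion}
\liminf_{r\to\infty}\frac1{v_r}\int_y^\infty\pi(d\theta)\,\bP_{\theta-y}[A>r]\ge\alpha .
\end{equation}
Then $\bN[\cdot|A>r]$ converges locally to the continuum condensation tree.
\end{theo}

The bound in (i) does not depend on $\eps$, so the length of the spine is asymptotically exponential. If $\alpha=0$, then (\ref{criterion}) is trivial and (ii) is Theorem 4.1 of \cite{H15}.

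\begin{proof}
(i) Write $v=v_r$, $B=B_{r,\eps}$ and $a=\Phi(v)/v\ge\alpha$. By the branching property, $\bN[B]=v-V_\eps(v)$. Since $\Phi(\lambda)\le a\lambda$ on $[0,v]$, equation (\ref{ode}) gives
$$
0<\bN[B]\le v(1-e^{-a\eps})\le\frac{av}\alpha(1-e^{-\alpha\eps}).
$$
Let $n(H)$ be the number of excursions in $B$ above the levels $0,\eps,2\eps,\dots$. By (\ref{level}), the law of $J_{\xi_\eps}\omega$ has density $(1-e^{-\alpha\eps})n(H)/\bN[B]$ with respect to $\bN$. On $\{A>r\}$ we have $n(H)\ge1$, as we see by taking the highest of these levels above which some excursion has $A>r$. So the law of $J_{\xi_\eps}\omega$ dominates $(\alpha/a)\bN[\cdot|A>r]$.

(ii) Take $G_r=\one\{A>r\}$ and $D_r=v_r$. If $\alpha=0$, then $\bN[G_r|r_b(H)]\ge1-e^{-v_rL^b}$ and Lemma \ref{fatou}(a) applies. If $\alpha>0$, then $A(J_\xi(\omega^-\omega\,\omega^+))\ge A(\omega)$. So (\ref{criterion}), with $2y$ in place of $y$, gives the assumption of Lemma \ref{fatou}(b) with $\Lambda=1$.
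\end{proof}

\subsection{The conditioning of large total mass}

Define
$$
\gamma_*=\sup\Big\{u\ge0:2\beta u+\int\theta(e^{u\theta}-1)\pi(d\theta)\le\alpha\Big\},\qquad
\Phi_*(\lambda)=\Phi(\lambda-\gamma_*)-\Phi(-\gamma_*).
$$
The supremum is finite, and it is attained by monotone convergence. So $\Phi_*$ is a critical or subcritical mechanism satisfying Grey's condition, with L\'evy measure $e^{\gamma_*\theta}\pi(d\theta)$.

\begin{theo}\label{mass}
Let $\alpha\ge0$ and $\delta>0$. As $r\to\infty$, both $\bN[\cdot|\sigma>r]$ and $\bN[\cdot|r<\sigma\le r+\delta]$ converge locally to the continuum condensation tree with mechanism $\Phi_*$. This is the immortal tree with mechanism $\Phi_*$ if $\Phi_*'(0)=0$.
\end{theo}

If $\int_1^\infty e^{a\theta}\pi(d\theta)=\infty$ for all $a>0$, then $\Phi_*=\Phi$, and we obtain Conjecture 5.2 of \cite{H15}. By the maximality of $\gamma_*$, the mechanism $\Phi_*$ always satisfies the condition
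\begin{equation}\label{extremal}
\alpha=0\qquad\text{or}\qquad\int_1^\infty e^{a\theta}\pi(d\theta)=\infty\ \text{ for all }a>0 .
\end{equation}
We need a ratio limit property for such mechanisms. Let $\eta_s$ be the law of $X_s$. A \emph{test function} is a nonzero, nonnegative, continuous function with compact support.

\begin{lem}\label{ratio}
Assume (\ref{extremal}). For test functions $\varphi,\psi$ and $a\in\mR$, as $s\to\infty$,
$$
\eta_s(\varphi)=e^{-o(s)}\qquad\text{and}\qquad\frac{\eta_{s+a}(\psi)}{\eta_s(\varphi)}\to\frac{\int\psi}{\int\varphi}.
$$
\end{lem}

\begin{proof}
By (\ref{extremal}), $\bE[e^{\lambda X_1}]\ge1$ for all real $\lambda$. Cram\'er's theorem on $\mR$, which needs no moment assumption \cite[Theorem 2.2.3]{DZ}, gives $\bP[|X_n|<\eps n]=e^{-o(n)}$ for every $\eps>0$.

Choose $z_0$ and $\delta_0\in(0,1)$ such that $\varphi>0$ on $[z_0-\delta_0,z_0+\delta_0]$. By full support and stochastic continuity, there is $c_0>0$ with $\bP[|X_t-z|<\delta_0]\ge c_0$ for all $t\in[1,2]$ and $|z|\le2$. Take $n=\lfloor(1-3\eps)s\rfloor$, and divide $[n,s]$ into $\lfloor s-n\rfloor$ steps with lengths in $[1,2]$. At each step, with probability at least $c_0$, the process gets closer to $z_0$ by at least one or lands within $\delta_0$ of $z_0$. Hence $\eta_s(\varphi)\ge e^{-o(s)}c_0^{3\eps s+1}$. Since $c_0$ does not depend on $\eps$, the first assertion follows.

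Fix $a>0$, and consider the probability $\varphi(X_{s+a})\bP/\eta_{s+a}(\varphi)$. Its relative entropy with respect to $\bP$ is at most $\log(\|\varphi\|_\infty/\eta_{s+a}(\varphi))=o(s)$. The first $\lfloor s/a\rfloor$ increments of length $a$ are independent under $\bP$, and they all have the same law under the new probability. By superadditivity, the relative entropy of the first increment tends to zero. Pinsker's inequality gives
$$
\bE|g_s(X_a)-1|\to0,\qquad\text{where}\quad g_s(y)=\frac{\eta_s(\varphi(\cdot+y))}{\eta_{s+a}(\varphi)} .
$$
The function $x\mapsto\bE[\varphi(x+X_a)]$ is continuous and strictly positive, and its $\eta_s$-integral is $\eta_{s+a}(\varphi)$. So the measures $\eta_s/\eta_{s+a}(\varphi)$ are uniformly bounded on compact sets, and the functions $g_s$ are locally equicontinuous. Since $X_a$ has full support, $g_s\to1$ locally uniformly.

Taking $y=0$ gives $\eta_{s+a}(\varphi)\sim\eta_s(\varphi)$. Integrating against $\psi(-y)dy$ gives $\eta_s(\varphi*\psi)\sim\eta_s(\varphi)\int\psi$. Exchanging $\varphi$ and $\psi$ completes the proof.
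\end{proof}

\begin{proof}[Proof of Theorem \ref{mass}]
We first assume (\ref{extremal}), and fix $c\ge0$. Let
$$
G_r=e^{-c(\sigma-r)}\one\{\sigma>r\},\qquad u_x(r)=\bE_x[G_r].
$$
In Steps 1 to 3 we show that $\bN_r$ converges locally to the condensation tree with mechanism $\Phi$.

\emph{Step 1: the normalization.} Under $\bP_x$, the mass $\sigma$ is the hitting time of $-x$ by $X$. Kendall's identity \cite[Corollary VII.3]{B96} gives, for $\psi\ge0$ vanishing on $(-\infty,0]$,
\begin{equation}\label{kendall}
\int\psi(x)u_x(r)dx=\int_r^\infty e^{-c(s-r)}\,\bE[(-X_s)\psi(-X_s)]\,\frac{ds}s .
\end{equation}
Fix a test function $\varphi_0$ with integral one and support in $(-2,-1)$, and put
$$
D_r=\int_r^\infty e^{-c(s-r)}\eta_s(\varphi_0)\frac{ds}s .
$$
This is finite by (\ref{kendall}). By Lemma \ref{ratio}, $D_{r+a}\sim D_r$ for every $a$, and $\int\psi(x)u_x(r)dx\sim D_r\int x\psi(x)dx$ for test functions $\psi$ supported in $(0,\infty)$.

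Put $\kappa=\Phi^{-1}(c)$. Adding a mass $t$ to $\sigma$ multiplies $G_r$ by at least $e^{-ct}$. Therefore
\begin{equation}\label{almostmonotone}
u_{x+z}(r)\ge e^{-\kappa z}u_x(r),\qquad z\ge0 .
\end{equation}
So $e^{\kappa x}u_x(r)$ is nondecreasing in $x$, and the vague convergence above is pointwise:
\begin{equation}\label{pointwise}
u_x(r)/D_r\to x\qquad\text{for every }x>0.
\end{equation}
On the event that exactly one tree of the forest has mass larger than $r$, the Mecke formula gives
$$
u_x(r)\ge x\,\bN[G_r]\,\bE_x[e^{-c\sigma};\text{no tree has mass larger than }r].
$$
The last factor tends to $e^{-\kappa x}$. Using (\ref{pointwise}) and letting $x\to0$, we obtain (\ref{upper}).

\emph{Step 2: the case $\alpha=0$.} If $a$ is the time that $H$ spends below $b$, then $\bN[G_r|r_b(H)]=u_{L^b}(r-a)$. By (\ref{pointwise}) this is asymptotic to $L^bD_r$, and Lemma \ref{fatou}(a) applies.

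\emph{Step 3: the case $\alpha>0$.} We claim that for every $y>0$,
\begin{equation}\label{bigjump}
\liminf_{r\to\infty}\frac1{D_r}\int_y^\infty\pi(d\theta)\,u_{\theta-y}(r)\ge\alpha .
\end{equation}
Fix $0<\eps<\min(1,\alpha)$ and a test function $\varphi$ with integral one and support in $(y,y+\eps)$. Put $K=(y+\eps)/\eps$, and let $\theta>K$. We use (\ref{almostmonotone}), and then (\ref{kendall}) with $\psi(x)=\varphi(\theta-x)$. Since $-X_s\ge(1-\eps)\theta$ when $\varphi(\theta+X_s)>0$, we get
\begin{equation}\label{shift}
\begin{split}
u_{\theta-y}(r)&\ge e^{-\kappa\eps}\int\varphi(z)u_{\theta-z}(r)dz\\
&\ge e^{-\kappa\eps}(1-\eps)\int_r^\infty e^{-c(s-r)}\,\theta\,\bE[\varphi(\theta+X_s)]\frac{ds}s .
\end{split}
\end{equation}
Let $S_s$ be the sum of the jumps of $X$ larger than $K$ up to time $s$. By the Mecke formula,
$$
\int_K^\infty\pi(d\theta)\,\theta\,\bE[\varphi(\theta+X_s)]=\frac1s\bE[S_s\varphi(X_s)].
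$$
The L\'evy process $X-S$ has bounded jumps, and its mean at time one is at most $-\alpha$. So $X_s-S_s\le-(\alpha-\eps)s$ outside an event of probability at most $e^{-c_1s}$, for some $c_1>0$. If this inequality holds and $\varphi(X_s)>0$, then $X_s>0$ and hence $S_s\ge(\alpha-\eps)s$. By both assertions of Lemma \ref{ratio},
$$
\frac1s\bE[S_s\varphi(X_s)]\ge(\alpha-\eps)\big(\eta_s(\varphi)-\|\varphi\|_\infty e^{-c_1s}\big)\sim(\alpha-\eps)\eta_s(\varphi_0).
$$
Now integrate (\ref{shift}) against $\pi$ over $(K,\infty)$. The lower limit in (\ref{bigjump}) is at least $e^{-\kappa\eps}(1-\eps)(\alpha-\eps)$, and letting $\eps\to0$ proves the claim.

Let $a$ be the total duration of $\lH^\xi$, $\rH^\xi$, $\omega^-$ and $\omega^+$, which is finite a.s. Then
$$
\Lambda_{r,y}=\frac1{\alpha D_r}\int_{2y}^\infty\pi(d\theta)\,u_{\theta-2y}(r-a).
$$
By (\ref{bigjump}) and $D_{r-a}\sim D_r$, Lemma \ref{fatou}(b) applies with $\Lambda=1$.

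\emph{Step 4: windows.} Let $c>0$. The measure $e^{-c\sigma}\one\{\sigma>r\}\bN$ has mass asymptotic to $e^{-cr}D_r$. Replacing $r$ by $r+\delta$ multiplies this mass asymptotically by $e^{-c\delta}<1$. Taking the difference, we see that $e^{-c\sigma}\one\{r<\sigma\le r+\delta\}\bN$, once normalized, has the same local limit. Its density with respect to $\bN[\cdot|r<\sigma\le r+\delta]$ lies between $e^{-c\delta}$ and $e^{c\delta}$. Letting $c\to0$, we get the same conclusion for $c=0$.

\emph{Step 5: general mechanisms.} Let $\bN^*$ be the excursion measure for $\Phi_*$, and let $c=-\Phi(-\gamma_*)\ge0$. The Esscher transform with density $e^{\gamma_*X_t+ct}$ changes $\Phi$ into $\Phi_*$, and it does not change $H$ as a functional of $X$. It follows that $\bN=e^{-c\sigma}\bN^*$, see \cite{AD12}. Apply the previous steps to $\Phi_*$ with this value of $c$.
\end{proof}

\subsection{The conditioning of large width}

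The width $W=\sup_bL^b$ is monotone, since it equals the supremum over $a<a'$ of $(a'-a)^{-1}\int\one\{a<\omega_t\le a'\}dt$. By \cite[Lemma 4.3]{H15}, $v_r=\bN[W>r]$ lies in $(0,\infty)$.

Recall that a law $\nu$ on $\mR_+$ is \emph{convolution equivalent} with index $\gamma>0$ if $\nu(r-z,\infty)/\nu(r,\infty)\to e^{\gamma z}$ for all $z$, and $\nu^{*2}(r,\infty)/\nu(r,\infty)\to2\int e^{\gamma\theta}\nu(d\theta)<\infty$.

\begin{theo}\label{width}
Let $\alpha>0$ and $\bN_r=\bN[\cdot|W>r]$, and let $r\to\infty$.

{\rm(i)} Assume that $\Phi(-\gamma)=0$ and $\Phi'(-\gamma)>-\infty$ for some $\gamma>0$. Then for every $b>0$, the law of $r_b(H)$ under $\bN_r$ converges in total variation to its law under $\gamma^{-1}(e^{\gamma L^b}-1)\bN$.

{\rm(ii)} Assume that $\bar\pi>0$ and $\bar\pi(r+1)\sim\bar\pi(r)$. Then $\bN_r$ converges locally to the continuum condensation tree.

{\rm(iii)} Assume that the normalized restriction of $\pi$ to $(1,\infty)$ is convolution equivalent with index $\gamma>0$, and that $\Phi(-\gamma)<0$. Then $\bN_r$ converges locally to $(\lH',\rH')$ under $\Lambda\bM$, where $\Lambda=|\Phi(-\gamma)|e^{\gamma\ell}/(\alpha\gamma)$.
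\end{theo}

By the Girsanov formula of \cite{AD12}, the limit in (i) is the L\'evy tree with the supercritical mechanism $\Phi(\cdot-\gamma)$, conditioned to survive. Note that (ii) needs no subexponentiality.

\begin{proof}
Let $\sQ$ be the law of $\oX=\sup_{t\ge0}X_t$. Its Laplace transform is $\alpha\lambda/\Phi(\lambda)$, and its distribution function is $\alpha$ times the scale function. So by \cite[Corollary 12.9]{Ky14},
\begin{equation}\label{exit}
\bP_x[W>r]=\frac{\Delta_x(r)}{\sQ[0,r]},\qquad\text{where}\quad\Delta_x(r)=\sQ(r-x,r].
\end{equation}

We start with (i) and (iii). In case (i), Cram\'er's estimate \cite{BD94} says that $\bP[\oX>r]\sim Ce^{-\gamma r}$ with $C\in(0,\infty)$. In case (iii), $\bP[\oX>r]\sim\alpha\gamma\bar\pi(r)/\Phi(-\gamma)^2$, see \cite[Sections 4 and 6]{KKM04}. Put $D_r=\gamma\bP[\oX>r]$ and $G_r=\one\{W>r\}$. In both cases (\ref{exit}) gives
$$
\bP_x[W>r]/D_r\to h(x)=(e^{\gamma x}-1)/\gamma .
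$$
Using (\ref{poisson}) and letting $x\to0$, we obtain (\ref{upper}).

\emph{Case} (i). The function $\Phi$ is Lipschitz on $[-\gamma,0]$ and vanishes at $-\gamma$. So (\ref{ode}) gives $V_b(\lambda)\to-\gamma$ as $\lambda\downarrow-\gamma$, that is, $\bN[h(L^b)]=1$. Since $\bN[G_r|r_b(H)]\ge\bP_{L^b}[W>r]$, Lemma \ref{fatou}(a) applies.

\emph{Case} (iii). For $\lambda\in(-\gamma,0)$, equation (\ref{ode}) gives $\bN[L^be^{-\lambda L^b}]=\Phi(V_b(\lambda))/\Phi(\lambda)$. The integral of this over $b$ is $\lambda/\Phi(\lambda)$. Letting $\lambda\downarrow-\gamma$ and using (\ref{ell}), we find
$$
\bM[e^{\gamma\ell}]=\frac{\alpha\gamma}{|\Phi(-\gamma)|}=\bE[e^{\gamma\oX}].
$$
In particular $\bM[\Lambda]=1$.

Fix $\eps>0$, and fix the paths $\lH^\xi$, $\rH^\xi$ and $\omega^\pm$. By right-continuity there is $a_0>0$ such that these paths contribute at least $\ell+2y-\eps$ to the local time at every level in $[\xi,\xi+a_0]$. So the width of $J_\xi(\omega^-\omega\,\omega^+)$ exceeds $r$ as soon as
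$$
\sup_{a\le a_0}L^a(\omega)>r-\ell-2y+\eps .
$$
Under $\bP_x$, Lamperti's representation reads $L^a=x+X(\int_0^aL^b\,db)$, with $X$ independent of the fixed paths. Fix $s>0$ and take $x=\theta-2y$. The last display then holds if
$$
\theta+\sup_{[0,s]}X>r-\ell+\eps\qquad\text{and}\qquad x+\inf_{[0,s]}X>s/a_0 .
$$
For a fixed path of $X$ and large $r$, the first condition implies the second. We integrate over $\theta$ first and then apply Fatou's lemma, which gives
$$
\liminf_{r\to\infty}\frac{\alpha D_r\Lambda_{r,y}}{\bar\pi(r)}\ge e^{\gamma(\ell-\eps)}\,\bE\big[\exp(\gamma\sup_{[0,s]}X)\big].
$$
Let $s\to\infty$ and $\eps\to0$. Since $D_r\sim\alpha\gamma^2\bar\pi(r)/\Phi(-\gamma)^2$, we get $\liminf\Lambda_{r,y}\ge\Lambda$, and Lemma \ref{fatou}(b) applies.

\emph{Case} (ii). We verify (\ref{criterion}). We have
$$
\Phi(\lambda)/\lambda=\alpha+\beta\lambda+\int_0^\infty(1-e^{-\lambda u})\bar\pi(u)du .
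$$
So $\sQ$ is the law of $S_\xi$, where $S$ is an independent subordinator with drift $\beta$ and L\'evy density $\bar\pi$. Let $M$ be the largest jump of $S$ before $\xi$. For $K>0$ and an interval $E$, the Mecke formula gives
\begin{equation}\label{largest}
\bP[S_\xi\in E,\,M>K]=\bE\Big[\xi\int_{K\vee M}^\infty\bar\pi(u)\one\{S_\xi+u\in E\}du\Big].
\end{equation}

Fix $x>0$ and take $E=(r-x,r]$. Restricting the right side of (\ref{largest}) to a bounded range of $S_\xi$, we see that $\Delta_x(r)\ge c_x\bar\pi(r)=e^{-o(r)}$ for large $r$, with $c_x>0$. On the other hand, $\bP[S_\xi\in E,\,M\le K]$ decays exponentially in $r$. For $z\ge0$, apply (\ref{largest}) to $E+z$ and substitute $u+z$ for $u$. This yields
$$
\Delta_x(r+z)\ge\inf_{u>K}\frac{\bar\pi(u+z)}{\bar\pi(u)}\ \bP[S_\xi\in E,\,M>K].
$$
Letting $r\to\infty$ and then $K\to\infty$, we get $\liminf\Delta_x(r+z)/\Delta_x(r)\ge1$. The upper limit is at most $1$, because the left side of (\ref{exit}) is non-increasing in $r$. So $\Delta_x(r+z)\sim\Delta_x(r)$ for all $x$ and $z$. Dividing unit intervals into equal parts, we conclude that $\sQ(r+\cdot)/\Delta_1(r)$ converges vaguely to Lebesgue measure.

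Let $\varphi$ be a smooth probability density supported in $(y,y+1)$, and put $\varphi_r=\varphi(\cdot-r)$. Since $\varphi_r(0)=0$, the resolvent equation for $S$ reads
$$
\alpha\sQ(\varphi_r)=\beta\sQ(\varphi_r')+\int_0^\infty\bar\pi(u)\big(\sQ(\varphi_r(\cdot+u))-\sQ(\varphi_r)\big)du .
$$
Divide by $\Delta_1(r)$. The left side tends to $\alpha$. The first term on the right tends to zero. So does the integral over $u\le y+1$, by dominated convergence, as $\int_0^{y+1}u\bar\pi(u)du<\infty$. Next, if $u>y+1$ and $\varphi_r(z+u)>0$, then $z<r$ and $u>y+r-z$. So the integral over $u>y+1$ is at most
$$
\int_{[0,r]}\bar\pi(y+r-z)\sQ(dz)=\int_y^\infty\pi(d\theta)\,\Delta_{\theta-y}(r).
$$
Hence this quantity is at least $(\alpha-o(1))\Delta_1(r)$. By (\ref{poisson}) and (\ref{exit}), $v_r\le(1+o(1))\Delta_1(r)$. This proves (\ref{criterion}), and Theorem \ref{L}(ii) applies.
\end{proof}

\section{Remaining problems}\label{s:open}

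Theorems \ref{GW} and \ref{mass} need no regularity of the offspring distribution or of the L\'evy measure, but our results on the width do. They leave out the tails which satisfy none of the conditions of Theorems \ref{GWheavy} and \ref{width}, and the boundary cases $f''(q)=\infty$ and $\Phi'(-\gamma)=-\infty$. In these cases Theorems \ref{GW}(i) and \ref{L}(i) still reduce the problem to the study of the top, but we do not determine the top. Theorem \ref{GWcramer} shows that a complete answer must allow for non-convergence.

For the total mass, we have conditioned on windows of any fixed length, but not on the exact value $\{\sigma=r\}$. Finally, we do not know which tops can occur in the limit for L\'evy trees, that is, the continuum analogue of Theorem \ref{GW}(ii).

\end{document}
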